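\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,cite}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{Pr}}
\newcommand{\set}[1]{\mathcal{#1}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Optimal loss scaling of differential-phase-shift quantum key distribution without phase randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This study determines how the secret key rate of the original differential-phase-shift (DPS) protocol scales with the channel transmittance $\eta$ at small error rate $Q$. The protocol uses a continuous train of coherent pulses and two threshold detectors, with no phase randomization, decoy states, or timing constraints. In this setting, the available security proofs against general attacks give rates of order $\eta^2$. We prove that the optimal rate scales as $\eta^{1+(4/\pi+o(1))\sqrt{Q}}$, where $o(1)$ vanishes with $Q$. In particular, the rate is linear in $\eta$ if and only if $Q=O(1/\ln^2(1/\eta))$. For $Q=o(1/\ln^2(1/\eta))$, we show that it is asymptotic to $r_0\eta$, where $r_0\approx0.1182$ is the beam-splitting upper bound of Branciard, Gisin, and Scarani. The security proof exploits the fact that a low error rate forces the detection time to average over many pulses. The converse is an intercept-resend attack that reproduces the entire joint distribution of the users' data, and hence applies to any classical post-processing.
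\end{abstract}

\section{Introduction}
A central difficulty in quantum key distribution (QKD) with attenuated lasers is that channel loss can hide an eavesdropper. If a fraction $\eta$ of the light reaches the receiver, multiphoton emissions typically force the transmitter to lower its intensity in proportion to $\eta$. The key rate then falls from order $\eta$ to order $\eta^2$ \cite{brassard}. Decoy states restore linear scaling, at the price of intensity modulation and phase randomization \cite{decoy}.

The differential-phase-shift (DPS) protocol \cite{inoue} was proposed as a simpler alternative. The transmitter only modulates the signs of a train of coherent pulses, and the receiver only interferes adjacent pulses. Whether this design achieves linear scaling against general attacks has been open since its introduction. The present study answers this question.

\subsection{Summary of prior studies}
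Linear scaling is known against individual attacks \cite{waks} and for a single-photon variant \cite{wen}. The collective beam-splitting attack gives a linear upper bound, about $0.1182\,\eta$ on an error-free channel \cite{branciard}.

For coherent pulses and general attacks, there are three lines of work. The first modifies the source by randomizing the common phase of each block of $n$ pulses. This yields order $\eta^{3/2}$ at small error rates \cite{tamaki}, and the tight order $\eta^{1+1/(n-2)}$ for fixed $n$ in the absence of errors \cite{tight}. The second avoids phase randomization and works with blocks of three pulses \cite{simple,finite}. It gives order $\eta^2$, and recent work extends DPS security proofs to correlated sources \cite{correlated}. The third proves security under a relativistic timing condition, which limits the eavesdropper's joint access to successive pulses \cite{sandfuchs}.

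In the opposite direction, sequential attacks identify a run of consecutive signs without error and resend light over that run only \cite{waks,curty,tsurumaru,deadtime}. They give upper bounds $O(\eta^\gamma)$ with some $\gamma>1$ that depends on the error rate \cite{payo}.

\subsection{Limitations of prior studies}
For the unmodified protocol, these results leave the loss exponent between $1$ and $2$, even on an error-free channel. Upper bounds from collective attacks are not a reliable guide to the answer. For example, the related coherent-one-way protocol also has a linear beam-splitting bound \cite{branciard}, but its rate is at most quadratic \cite{payo}. To our knowledge, matching bounds on the dependence of the exponent on the error rate are not available, with or without phase randomization. Finally, an attack that matches only the detection and error rates may be exposed by other statistics, such as correlations between clicks \cite{curty}. Such an attack does not limit every form of post-processing.

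\subsection{Contributions of this study}
Our main result is that the loss exponent of DPS QKD is $1+(4/\pi+o(1))\sqrt Q$ as the error rate $Q$ tends to zero. The bounds are uniform in $\eta$ and $Q$, so they also identify when the scaling is linear. Our second result is that the beam-splitting bound is asymptotically achievable against general attacks on nearly error-free channels.

The security proof builds on several known tools. We use the block-by-block martingale analysis and the controlled-sign unitary of \cite{tamaki}, which we apply on the full Fock space. As in \cite{rrdps,simple}, we constrain photon-number parities instead of photon numbers. Secrecy follows from a complementarity argument in the style of \cite{koashi,bouman}. The new step is an analysis of long blocks. A low error rate makes the detection time locally uniform, so that secrecy is controlled by local averages of the parity pattern. This resembles the one-block estimate for hydrodynamic limits \cite{gpv}. An eigenvalue inequality then gives the sharp constant.

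Our attack uses shaped single photons, as in \cite{tsurumaru,deadtime}. It halves the number of signal photons that the eavesdropper needs by means of van Dam's oracle interrogation \cite{vandam}. It also arranges the resent photons so that every observable statistic is exactly that of the honest channel.

\subsection{Outline and notation}
Section~\ref{sec:model} gives the model and the main results. Section~\ref{sec:ach} derives achievable rates, and Section~\ref{sec:conv} derives matching upper bounds. Section~\ref{sec:concl} concludes. Longer proofs are in the appendix.

We write $\log$ for the binary logarithm, $\ln$ for the natural logarithm, and $h$ for the binary entropy. Boldface letters denote strings. The Hamming weight of a binary string $\vec w$ is $|\vec w|$, and $\vec 1_j$ is the string whose only one is in position $j$. For $\mu>0$, we define
\begin{equation*}
q(\mu):=\frac{1-e^{-2\mu}}{2},\qquad F(\mu):=1-2h(q(\mu))+h(q(2\mu)),\qquad r_0:=\max_{\mu>0}\mu F(\mu).
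\end{equation*}
Numerically, $r_0\approx0.1182$, attained at $\mu\approx0.2808$ \cite{branciard}.

\section{Differential-phase-shift key distribution}
\label{sec:model}

\subsection{System architecture}
Alice draws a uniform string $\vec a\in\{0,1\}^N$ and sends the coherent pulses $\bigotimes_{j=1}^N\ket{(-1)^{a_j}\sqrt\mu}$. Eve applies an arbitrary quantum channel to the whole train. She keeps a system $E$ and forwards $N$ time bins to Bob. These may contain any number of photons. Each photon also has internal degrees of freedom, such as frequency, described by a separable infinite-dimensional Hilbert space $\set K$.

Bob uses a balanced interferometer with a one-pulse delay, followed by two threshold detectors that are insensitive to $\set K$. Slot $j\in\{1,\ldots,N-1\}$ combines bins $j$ and $j+1$. A photon in state $\psi=(\psi_1,\ldots,\psi_N)\in\set K^N$ reaches detector $s\in\{0,1\}$ in slot $j$ with probability
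\begin{equation}\label{eq:povm}
\langle\psi,M_{j,s}\psi\rangle=\tfrac14\|\psi_j+(-1)^s\psi_{j+1}\|^2.
\end{equation}
With the remaining probability $\frac12(\|\psi_1\|^2+\|\psi_N\|^2)$, it is not recorded. Bob's measurement commutes with the total photon number. On $r$ photons it is the $r$-fold tensor power of this measurement, of which Bob sees only the set $y$ of pairs $(j,s)$ that are hit. A click $(j,s)$ is \emph{right} if $s=a_j\oplus a_{j+1}$, and \emph{wrong} otherwise.

\subsection{Channel model}
The honest channel has transmittance $\eta\in(0,1)$ and error rate $Q\in[0,1/2]$. Given $\vec a$, all clicks are independent, and in each slot
\begin{equation}\label{eq:honest}
\P(\text{right click})=1-e^{-\eta\mu(1-Q)},\qquad \P(\text{wrong click})=1-e^{-\eta\mu Q}.
\end{equation}
This describes a lossy link with interference visibility $1-2Q$. We make the following modelling choices.
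\begin{itemize}[leftmargin=*]
\item All loss and noise are attributed to Eve. The law \eqref{eq:honest} only specifies when the protocol must succeed.
\item Eve knows the optical phase of the laser and may store the entire train before forwarding anything.
\item As usual in scaling results, $Q$ does not depend on $\mu$. Dark counts are not modelled separately.
\item The internal degrees of freedom are exploited only by the attack in Proposition~\ref{prop:seq}. All lower bounds, and Proposition~\ref{prop:const}, also hold for a single-mode receiver.
\end{itemize}

\subsection{Key rate and optimal scaling}
Alice and Bob may process $(\vec a,y)$ using local randomness and any authenticated two-way public discussion. They then abort or output keys of a prescribed length. A rate $R$ is \emph{achievable} if there are such protocols, with key length $RN-o(N)$, satisfying two conditions as $N\to\infty$. First, the abort probability under \eqref{eq:honest} vanishes. Second, the subnormalized output state on the non-abort event approaches, in trace distance, one with two equal uniform keys independent of $E$ and of the public discussion. This must hold uniformly over all attacks.

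Let $K(\eta,Q,\mu)$ be the supremum of achievable rates in bits per pulse, and let $K(\eta,Q):=\sup_{\mu>0}K(\eta,Q,\mu)$. Our main results are the following two propositions, whose proofs are completed in Section~\ref{ssec:main}.

\begin{proposition}\label{prop:main}
For every $\delta\in(0,1)$, there exist $c,C,\eta_0,Q_0>0$ such that, for all $\eta\in(0,\eta_0]$ and $Q\in[0,Q_0]$,
\begin{equation*}
c\,\eta^{1+(4/\pi+\delta)\sqrt Q}\;\le\;K(\eta,Q)\;\le\;C\,\eta^{1+(4/\pi-\delta)\sqrt Q}.
\end{equation*}
\end{proposition}

\begin{corollary}
Let $\eta\to0$ with $Q=Q(\eta)\le Q_0$. Then $K(\eta,Q)=\Theta(\eta)$ if and only if $Q=O(1/\ln^2(1/\eta))$.
\end{corollary}

\begin{proposition}\label{prop:const}
If $\eta\to0$ and $Q\ln^2(1/\eta)\to0$, then $K(\eta,Q)/\eta\to r_0$.
\end{proposition}

\section{Achievable key rates}
\label{sec:ach}
In this section, the users divide their data into blocks of $n\ge3$ pulses and ignore slots that straddle two blocks. This is done in post-processing only, so the optical signal is unchanged. We write $\lambda:=(n-1)\eta\mu$ for the mean number of photons recorded per block on the honest channel, and assume $\lambda\le1$.

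\subsection{Reduction to a single block}
Consider a state $\rho$ of $n$ qubits and $n$ time bins. We associate two measurements with it.
\begin{itemize}[leftmargin=*]
\item The first measures the qubits in the computational basis and applies Bob's measurement to the $n$ bins. The outcomes are $\vec w\in\{0,1\}^n$ and a set of clicks $o$. We denote the law of $o$ by $p_\rho$.
\item The second measures $\vec w$ and the photon numbers $N_1,\ldots,N_n$, and returns $\vec z$ with $z_j:=w_j+N_j\bmod2$. We denote the law of $\vec z$ by $\nu_\rho$.
\end{itemize}
Let $p^\star$ be the law \eqref{eq:honest} on $n-1$ slots, with right clicks written as $(j,0)$ and wrong clicks as $(j,1)$. Let $\nu^\star$ be the law of $n$ independent Bernoulli$(q(\mu))$ bits. We call $\rho$ \emph{admissible} if
\begin{equation*}
\|p_\rho-p^\star\|_1\le\kappa\quad\text{and}\quad\|\nu_\rho-\nu^\star\|_1\le\kappa,\qquad\text{where }\kappa:=\lambda^2/n^2.
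\end{equation*}
A \emph{score} is a family of functions $g_1,\ldots,g_{n-1}:\{0,1\}^n\to\mathbb R$ such that, for all $j$ and $\vec w$,
\begin{equation}\label{eq:score}
2^{g_j(\vec w)}+2^{g_j(\vec w\oplus\vec 1_j\oplus\vec 1_{j+1})}\le2.
\end{equation}
Informally, a score is a bet on the observable complementary to the key bit of slot $j$. Its expected return in the first measurement is
\begin{equation*}
\Gamma(\rho):=\E\big[g_J(\vec w)\,\mathbf 1\{|o|=1\}\big],
\end{equation*}
where $J$ is the slot of the only click.

\begin{proposition}\label{prop:red}
If a score satisfies $\Gamma(\rho)\ge G$ for all admissible $\rho$, then
\begin{equation*}
K(\eta,Q,\mu)\ge\frac{G-\lambda h(Q)}{n}.
\end{equation*}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:red}.
\end{proof}

\subsection{Averaging over the detection time}
By \eqref{eq:povm}, a photon causes few wrong clicks only if its amplitude varies slowly. Hence Eve cannot steer clicks toward the positions where the score is low. To state this precisely, we use the following notation for real arrays $u_j(\vec w)$:
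\begin{equation*}
\|u\|^2:=\sum_{\vec w}\sum_{j=1}^nu_j(\vec w)^2,\qquad\|\nabla u\|^2:=\sum_{\vec w}\sum_{j=1}^{n-1}\big(u_{j+1}(\vec w)-u_j(\vec w)\big)^2.
\end{equation*}
For a divisor $\ell$ of $n$, we split $\{1,\ldots,n\}$ into consecutive \emph{cells} of length $\ell$. We set $g_n:=0$, and let $\bar g_j(\vec w)$ be the mean of $g_i(\vec w)$ over the cell containing $j$.

\begin{proposition}\label{prop:avg}
For every admissible $\rho$, there are numbers $u_j(\vec w)\ge0$ with the following properties, where all implied constants are absolute.
\begin{enumerate}[label=(\roman*)]
\item $\|\nabla u\|^2\le4Q+4\lambda/n^2$.
\item $\sum_{\vec w}\big(u_1(\vec w)^2+u_n(\vec w)^2\big)\le8/n$, and $\|u\|^2=1+O(\lambda+1/n)$.
\item For every $\set A\subseteq\{0,1\}^n$, the sum of $u_j(\vec w)^2$ over the pairs with $\vec w\oplus\vec 1_j\in\set A$ is at most $\nu^\star(\set A)/\lambda+\lambda$.
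\item For every score and every cell length $\ell$,
\begin{equation*}
\frac{\Gamma(\rho)}{\lambda}=\sum_{\vec w,j}u_j(\vec w)^2\,\bar g_j(\vec w)+O\big(\|g\|_\infty(\lambda+\ell\|\nabla u\|)\big).
\end{equation*}
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:avg}.
\end{proof}

\subsection{Nearly error-free channels}
When errors are rare enough, the averaging extends over a whole block of length proportional to $\ln(1/\eta)$. Atypical parity patterns of this length are much rarer than clicks, so Eve gains nothing by forwarding them selectively.

\begin{proposition}\label{prop:lin}
Fix $\mu>0$. If $\eta\to0$ and $Q\ln^2(1/\eta)\to0$, then $\liminf K(\eta,Q,\mu)/\eta\ge\mu F(\mu)$.
\end{proposition}
\begin{proof}
Let $P(0):=1-q(\mu)$ and $P(1):=q(\mu)$, and choose
\begin{equation*}
g_j(\vec w):=\log\frac{2P(w_j)P(w_{j+1})}{P(w_j)P(w_{j+1})+P(1-w_j)P(1-w_{j+1})}.
\end{equation*}
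This satisfies \eqref{eq:score} with equality. Since $2q(\mu)(1-q(\mu))=q(2\mu)$, the mean of $g_j$ under $\nu^\star$ is $F(\mu)$.

Take $\ell=n$, so that $\bar g_j=\bar g$ does not depend on $j$. Changing one bit changes $\bar g$ by $O(1/n)$. Fix $\theta>0$ and let $\set A:=\{\vec z:\bar g(\vec z)<F(\mu)-\theta\}$. The bounded differences inequality gives $\nu^\star(\set A)\le e^{-c_1n}$ for large $n$, where $c_1>0$ depends only on $\mu$ and $\theta$.

Choose $n:=\lceil(2/c_1)\ln(1/\eta)\rceil$. Then $\lambda\to0$ and $\nu^\star(\set A)/\lambda\le\eta^2/\lambda\to0$. By Proposition~\ref{prop:avg}(iii), the pairs $(\vec w,j)$ with $\vec w\oplus\vec 1_j\in\set A$ have total weight $o(1)$. All other pairs satisfy $\bar g(\vec w)\ge F(\mu)-\theta-O(1/n)$. Moreover, (i) gives $n^2\|\nabla u\|^2\le4n^2Q+4\lambda\to0$. Therefore (ii) and (iv) give
\begin{equation*}
\Gamma(\rho)/\lambda\ge F(\mu)-\theta-o(1),
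\end{equation*}
uniformly over admissible $\rho$. We apply Proposition~\ref{prop:red}, use $h(Q)\to0$, and let $\theta\to0$.
\end{proof}

\subsection{Noisy channels}
At error rate $Q$, a photon can be confined to about $\pi/(2\sqrt Q)$ bins, but not to substantially fewer. If $\vec w$ has at most about $m$ ones, then it can look unbiased on at most about $2m$ bins. When $2m<\pi/(2\sqrt Q)$, a fixed fraction of the clicks must therefore fall where $\vec w$ is biased. Betting on this local bias gives the following result.

\begin{proposition}\label{prop:noisy}
For every $\theta\in(0,1/8]$, there exist $c,m_0>0$ such that $K(\eta,Q)\ge c\,\eta^{1+1/m}$ for every integer $m$ satisfying
\begin{equation*}
m_0\le m\le\ln(1/\eta),\qquad4m\sqrt Q\le(1-4\theta)\pi.
\end{equation*}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:noisy}.
\end{proof}

\section{Matching attacks}
\label{sec:conv}
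We use the conditional mutual information bound on distillable key \cite{christandl}. If, for each $N$, an attack gives $(\vec a,y)$ exactly the honest law, then
\begin{equation}\label{eq:cmi}
K(\eta,Q,\mu)\le\limsup_{N\to\infty}\frac1NI(\vec a;y|E).
\end{equation}
Indeed, under such an attack the protocol must output a nearly ideal key. By the chain rule, neither local processing nor public messages increase the conditional mutual information. An ideal key of $l$ bits has conditional mutual information $l$, and a vanishing trace distance changes this value by $o(l)$ \cite{alicki}.

\subsection{Beam splitting}
We first restate the bound of \cite{branciard} in a form that covers two-way post-processing.

\begin{proposition}\label{prop:bs}
For all parameters, $K(\eta,Q,\mu)\le\eta\mu F((1-\eta)\mu)$. In particular, $K(\eta,Q,\mu)\le\eta\mu$ and $K(\eta,Q)\le r_0\eta/(1-\eta)$.
\end{proposition}
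\begin{proof}
Let $\mu':=(1-\eta)\mu$ and $\sin^2(\varphi/2)=Q$. Eve keeps a system $E_j$ in the state $\ket{(-1)^{a_j}\sqrt{\mu'}}$ and forwards $\ket{(-1)^{a_j}e^{\mathrm ij\varphi}\sqrt{\eta\mu}}$. This produces \eqref{eq:honest}.

The set $\set D$ of slots with a click is independent of $(\vec a,E)$, and $\E|\set D|\le N\eta\mu$. Given $\set D$, the outcome $y$ depends on $\vec a$ only through the bits $x_j:=a_j\oplus a_{j+1}$ with $j\in\set D$. By strong subadditivity,
\begin{equation*}
I(\vec a;y|E)\le H(\vec x_{\set D}|E,\set D)\le N\eta\mu\,H(x_1|E_1E_2).
\end{equation*}
We have $H(E_1E_2)=2h(q(\mu'))$. Given $x_1$, the state of $E_1E_2$ is an equal mixture of two pure states with overlap $e^{-4\mu'}$, so its entropy is $h(q(2\mu'))$. Thus $H(x_1|E_1E_2)=F(\mu')\in[0,1]$, and \eqref{eq:cmi} applies.
\end{proof}

\subsection{A sequential attack with honest statistics}
Identifying about $k$ weak-pulse signs without error succeeds with probability of order $\mu^k$. The next attack identifies them with high confidence using only about $k/2$ photons. Two interleaved families of windows make the resulting clicks stationary and independent.

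\begin{proposition}\label{prop:seq}
Let $k\ge4$ be even and $m:=\lceil k/2+k^{2/3}\rceil$. Suppose that
\begin{equation}\label{eq:Qk}
\sin^2\frac{\pi}{2k}+\exp(-2k^{1/3})\le Q\le\frac12
\end{equation}
and
\begin{equation}\label{eq:feasible}
3m\eta\mu\le(1-e^{-\mu})^m.
\end{equation}
Then an intercept-resend attack reproduces the honest law of $(\vec a,y)$ exactly, and $K(\eta,Q,\mu)=0$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:seq}.
\end{proof}

\begin{corollary}\label{cor:seq}
There is an absolute constant $\eta_1>0$ such that \eqref{eq:Qk} implies $K(\eta,Q)\le24\,\eta^{1+1/(m-1)}$ for all $\eta\le\eta_1$.
\end{corollary}
\begin{proof}
Let $\eta\le1/2$ and $\Delta:=\ln(1/\eta)$. If $m-1\ge\Delta$, then $\eta^{1/(m-1)}\ge1/e$ and Proposition~\ref{prop:bs} suffices. Otherwise, we distinguish four ranges of $\mu$.
\begin{itemize}[leftmargin=*]
\item If $\mu\le24\eta^{1/(m-1)}$, we use $K(\eta,Q,\mu)\le\eta\mu$.
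\item If $24\eta^{1/(m-1)}<\mu\le1$, then $(1-e^{-\mu})^m\ge(\mu/2)^m\ge24^{m-1}2^{-m}\eta\mu\ge3m\eta\mu$, so the rate is zero.
\item If $1<\mu\le\Delta$, then $(1-e^{-\mu})^m\ge2^{-\Delta-1}=\eta^{\ln2}/2$, while $3m\eta\mu\le3\Delta(\Delta+1)\eta$. For small $\eta$, the rate is again zero.
\item If $\mu>\Delta$, we use $h(x)\ge4x(1-x)$ to get $F(\mu')\le2(1-h(q(\mu')))\le2e^{-4\mu'}$. Proposition~\ref{prop:bs} then bounds the rate by $2\eta\mu e^{-2\mu}\le2\eta e^{-\mu}\le2\eta^2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of the main results}
\label{ssec:main}
Proposition~\ref{prop:const} follows from Proposition~\ref{prop:bs} and from Proposition~\ref{prop:lin} at the maximizing $\mu$.

For the lower bound in Proposition~\ref{prop:main}, fix $\theta\in(0,1/8]$ such that $4/((1-4\theta)\pi)<4/\pi+\delta$. We apply Proposition~\ref{prop:noisy} with
\begin{equation*}
m:=\left\lfloor\min\left\{\ln\frac1\eta,\ \frac{(1-4\theta)\pi}{4\sqrt Q}\right\}\right\rfloor,
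\end{equation*}
where the second entry is infinite for $Q=0$. We have $m\ge\max\{m_0,1\}$ if $\eta_0$ and $Q_0$ are small. If the first entry attains the minimum, then $\eta^{1/m}\ge e^{-2}$. Otherwise $1/m\le(4/\pi+\delta)\sqrt Q$ for small $Q_0$. Both cases give the claim.

For the upper bound, the case $Q=0$ is Proposition~\ref{prop:bs}. For $Q>0$, take the least even $k\ge4$ satisfying \eqref{eq:Qk}. As $Q\to0$, we have $k\sim\pi/(2\sqrt Q)$ and $m\sim\pi/(4\sqrt Q)$. Hence $1/(m-1)\ge(4/\pi-\delta)\sqrt Q$ for small $Q_0$, and Corollary~\ref{cor:seq} completes the proof.\hfill$\square$

\section{Conclusion}
\label{sec:concl}
The original DPS protocol achieves linear key rate scaling against general attacks when its error rate is $O(1/\ln^2(1/\eta))$. When the error rate is of smaller order, beam splitting is asymptotically the best attack. At a small fixed error rate, the loss exponent is $1+(4/\pi+o(1))\sqrt Q$, and no additional monitoring or two-way processing improves it. These results are asymptotic in the length of the train, and we have not optimized the constants in Proposition~\ref{prop:main}. The exact exponent at a given positive $Q$, and practical finite-size rates for long blocks, remain open.

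\appendix
\subsection{Proof of Proposition~\ref{prop:red}}
\label{app:red}
\emph{Protocol.} Fix $\tau\in(0,1/2)$ and use $B:=\lfloor N/n\rfloor$ blocks. After Bob's measurement, the users publicly and independently label each block as \emph{test}, \emph{idle}, or \emph{key}, with probabilities $\tau$, $\tau$, and $1-2\tau$. Idle blocks are never used.

For each test block they disclose all data, and compute the pattern $o$ of right and wrong clicks. Let $\hat p(o)$ be the number of test blocks with pattern $o$, divided by $\tau B$. They abort unless $\|\hat p-p^\star\|_1\le\kappa/2$.

Bob announces which key blocks have exactly one click, and the slot $J$ of each such click. Alice's raw key $\vec x$ consists of the corresponding bits $a_J\oplus a_{J+1}$. She sends a two-universal hash of $\vec x$ of length $\lceil B(\lambda h(Q)+\tau)\rceil$, from which Bob decodes. She then sends an independent hash of length $\lceil\tau B\rceil$, and Bob aborts if it does not match. Finally, they apply two-universal hashing for privacy amplification.

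On the honest channel, a block yields a raw bit with probability at most $\lambda$. The odds that this bit is wrong are
\begin{equation*}
\frac{e^{\eta\mu Q}-1}{e^{\eta\mu(1-Q)}-1}\le\frac{Q}{1-Q}.
\end{equation*}
The blocks are independent, so the test and the decoding succeed with probability tending to one. Under any attack, unequal keys are accepted with probability at most $2^{-\tau B}$. It remains to prove secrecy.

\emph{Equivalent description.} Alice may prepare each pulse as part of the state $(\ket+\ket{\sqrt\mu}+\ket-\ket{-\sqrt\mu})/\sqrt2$, and later obtain $a_j$ by measuring the Pauli operator $X_j$ on her qubit. If she measured in the computational basis instead, she would obtain independent Bernoulli$(q(\mu))$ bits. Eve's channel does not change this law.

After the attack, conjugate the state and all measurements by the unitary $U:=\prod_jX_j^{N_j}$, where $N_j$ is the photon number in bin $j$. This has three effects.
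\begin{itemize}[leftmargin=*]
\item The operators $X_j$ are unchanged.
\item On the eigenspace with signs $\vec a$, the unitary multiplies each photon amplitude $\psi_j$ by $(-1)^{a_j}$. By \eqref{eq:povm}, right and wrong clicks become the outcomes $(j,0)$ and $(j,1)$ of a measurement on the light alone.
\item The Pauli operator $Z_j$ becomes $Z_j(-1)^{N_j}$. Hence the strings $\vec z$ of the different blocks are independent with law $\nu^\star$.
\end{itemize}
Bob's measurement factorizes over blocks, since the slots inside a block receive light from that block only.

\emph{Concentration.} Consider a virtual experiment that visits the blocks in order and draws each label on arrival. It measures $(\vec a,o)$ on test blocks, $\vec z$ on idle blocks, and $(\vec w,o)$ on key blocks. Let $\rho_t$ be the state of block $t$ conditioned on all earlier labels and outcomes, and let $\bar\rho:=B^{-1}\sum_t\rho_t$. Define $\hat\nu$ from the idle blocks in the same way as $\hat p$. Let $S$ be the sum of $g_J(\vec w)$ over the key blocks with one click.

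The outcome sets are finite, and $p_\rho$, $\nu_\rho$, and $\Gamma(\rho)$ are linear in $\rho$. Azuma's inequality therefore gives
\begin{equation*}
\|\hat p-p_{\bar\rho}\|_1\le\frac\kappa2,\qquad\|\hat\nu-\nu_{\bar\rho}\|_1\le\frac\kappa2,\qquad\|\hat\nu-\nu^\star\|_1\le\frac\kappa2,\qquad\frac SB\ge(1-2\tau)\Gamma(\bar\rho)-\tau,
\end{equation*}
except with a probability $\epsilon_B\to0$ that does not depend on the attack. The third bound uses the independence of the strings $\vec z$. If these bounds hold and the test passes, then $\bar\rho$ is admissible. Consequently,
\begin{equation}\label{eq:bad}
\P(\text{test passes and }S<\Lambda)\le\epsilon_B,\qquad\Lambda:=B((1-2\tau)G-\tau).
\end{equation}

\emph{Secrecy.} The measurement of the qubits in the key blocks commutes with all the other measurements, so we postpone it. Let $\Omega$ be the record of all labels and all other outcomes. We give $\Omega$ to Eve, together with a purification of the remaining state. This can only help her. Note that $\Omega$ determines everything announced before hashing, as well as the positions of Bob's errors.

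For a fixed $\Omega$ that passes the test, write the subnormalized state as $\sum_{\vec W}\ket{\vec W}\ket{E_{\vec W}}$, where $\vec W$ collects the strings $\vec w$ of all key blocks. Delete the terms with $S(\vec W)<\Lambda$. By \eqref{eq:bad} and the Cauchy--Schwarz inequality, this changes the state, summed over $\Omega$, by at most $2\sqrt{\epsilon_B}$ in trace norm.

Suppose that $\Omega$ specifies $r$ raw bits. The actual raw key is obtained by measuring the $r$ operators $X_JX_{J+1}$, which act on different blocks. The associated bit flips partition the strings $\vec W$ into orbits of size $2^r$. By \eqref{eq:score}, each orbit $\set O$ satisfies $\sum_{\vec W\in\set O}2^{S(\vec W)}\le2^r$. Hence at most $2^{r-\Lambda}$ of its strings remain after the deletion.

The span of $\set O$ has an orthonormal basis of joint eigenvectors, one for each $\vec x$, with coefficients $\pm2^{-r/2}$. Eve's subnormalized state for outcome $\vec x$ is therefore
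\begin{equation*}
\rho_{\vec x}=2^{-r}\sum_{\set O}\proj{v_{\set O,\vec x}},\qquad\ket{v_{\set O,\vec x}}=\sum_{\vec W\in\set O:\,S(\vec W)\ge\Lambda}\pm\ket{E_{\vec W}}.
\end{equation*}
The Cauchy--Schwarz inequality gives $\rho_{\vec x}\le2^{-\Lambda}\sum_{\vec W}\proj{E_{\vec W}}$. Taking the direct sum over $\Omega$, and padding the raw keys to length $B$, we obtain $\rho_{\vec x}\le2^{-\Lambda}\sigma$ for all $\vec x$, where $\operatorname{tr}\sigma\le1$.

Under this condition, the leftover hash lemma \cite{renner} states that a two-universal hash of length $l$ is within $2^{-(\Lambda-l)/2}$ of a uniform string independent of Eve and of the seed. Disclosing a function of $\vec x$ lowers $\Lambda$ by at most its length, and restricting to successful verification only decreases each $\rho_{\vec x}$. Thus a key of length $\lfloor\Lambda-B(\lambda h(Q)+3\tau)\rfloor$, if positive, has vanishing secrecy error. Letting $\tau\to0$ proves the claim.

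\subsection{Proof of Proposition~\ref{prop:avg}}
\label{app:avg}
We first show that threshold detectors suffice to control the photon number.

\begin{lemma}\label{lem:multi}
For any state of $n\ge3$ bins, the probability of at least two photons is at most $16\,\P(|o|\ge2)$.
\end{lemma}
\begin{proof}
Write $\alpha=(j,s)$ and $M:=\sum_\alpha M_\alpha=\operatorname{diag}(\frac12,1,\ldots,1,\frac12)\otimes I_{\set K}$. Each $M_\alpha$ equals $\frac14\proj v\otimes I_{\set K}$ with $\ket v=\ket j\pm\ket{j+1}$. At most one of $j$ and $j+1$ is an endpoint, so the Cauchy--Schwarz inequality gives $\proj v\otimes I_{\set K}\le3M$. That is, $M_\alpha\le\frac34M$. On $r\ge2$ photons, the event that the first two tensor factors produce distinct clicks has operator
\begin{equation*}
\sum_\alpha M_\alpha\otimes(M-M_\alpha)\ge\tfrac14M\otimes M\ge\tfrac1{16}I.
\end{equation*}
This event implies $|o|\ge2$.
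\end{proof}

Under $p^\star$, we have $\P(|o|\ge2)\le\lambda^2/2$ and $\P(|o|=1)=\lambda+O(\lambda^2)$. By Lemma~\ref{lem:multi}, an admissible state has two or more photons with probability $O(\lambda^2)$.

Project $\rho$ onto the qubit string $\vec w$ and onto exactly one photon. Purify the resulting subnormalized optical state to a vector $(\psi_1^{\vec w},\ldots,\psi_n^{\vec w})$, with the purifying system included in each component. Define $u_j(\vec w):=\|\psi_j^{\vec w}\|/\sqrt\lambda$. By \eqref{eq:povm},
\begin{equation}\label{eq:slot}
\P(\text{one photon, string }\vec w,\text{ click in slot }j)=\frac\lambda2\big(u_j(\vec w)^2+u_{j+1}(\vec w)^2\big).
\end{equation}

To prove (i), note that a wrong click has probability at most $\lambda Q+\kappa$. By the reverse triangle inequality,
\begin{equation*}
\frac\lambda4\|\nabla u\|^2\le\frac14\sum_{\vec w}\sum_{j<n}\|\psi_j^{\vec w}-\psi_{j+1}^{\vec w}\|^2\le\lambda Q+\kappa.
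\end{equation*}

To prove (ii), note that a click in a given slot has probability at most $\lambda/(n-1)+\kappa\le2\lambda/n$. Applying \eqref{eq:slot} to slots $1$ and $n-1$ gives the first claim. The sum of \eqref{eq:slot} over all $\vec w$ and $j$ is then $\lambda(\|u\|^2+O(1/n))$. This sum differs from $\P(|o|=1)=\lambda+O(\lambda^2)$ only by multiphoton events, which gives the second claim.

To prove (iii), note that the second measurement finds the string $\vec w$ and a single photon, in bin $j$, with probability $\lambda u_j(\vec w)^2$. In that case $\vec z=\vec w\oplus\vec 1_j$. The claim follows from $\nu_\rho(\set A)\le\nu^\star(\set A)+\kappa$.

To prove (iv), we use \eqref{eq:slot} to write
\begin{equation*}
\frac{\Gamma(\rho)}\lambda=\sum_{\vec w}\sum_{j<n}\frac{u_j(\vec w)^2+u_{j+1}(\vec w)^2}{2}\,g_j(\vec w)+O(\lambda\|g\|_\infty).
\end{equation*}
The Cauchy--Schwarz inequality and (ii) give
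\begin{equation*}
V:=\sum_{\vec w}\sum_{j<n}\big|u_{j+1}(\vec w)^2-u_j(\vec w)^2\big|\le2\|u\|\|\nabla u\|=O(\|\nabla u\|).
\end{equation*}
Replacing each weight $(u_j^2+u_{j+1}^2)/2$ by $u_j^2$ changes the sum by at most $V\|g\|_\infty$. Next, for a cell with first index $i$, the differences $g_j-\bar g_j$ sum to zero over the cell. Hence, over that cell,
\begin{equation*}
\sum_ju_j^2(g_j-\bar g_j)=\sum_j(u_j^2-u_i^2)(g_j-\bar g_j).
\end{equation*}
Summed over all cells and all $\vec w$, the right side is at most $2\ell V\|g\|_\infty$ in absolute value. This proves (iv).

\subsection{Proof of Proposition~\ref{prop:noisy}}
\label{app:noisy}
We need a stable form of the lowest Dirichlet eigenvalue bound on a path.

\begin{lemma}\label{lem:eig}
Let $u\in[0,\infty)^n$ and $b,\theta>0$. Let $\set D\subseteq\{1,\ldots,n\}$ satisfy $|\set D|\le b$, and let $\beta:=\sum_{j\notin\set D}u_j^2$. Then
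\begin{equation*}
\|u\|\le\frac{\|\nabla u\|}{2\sin\frac{\pi}{2(1+\theta)b+2}}+\sqrt{b(u_1^2+u_n^2)+(1+1/\theta)\beta}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\omega:=(u_1^2+u_n^2+\beta/(\theta b))^{1/2}$ and $v_j:=\max\{u_j-\omega,0\}$. At most $\theta b$ indices outside $\set D$ have $u_j>\omega$. Thus $v$ has at most $(1+\theta)b$ nonzero entries, and $v_1=v_n=0$.

The lowest eigenvalue of the path Laplacian on $r$ sites with zero boundary values is $4\sin^2(\pi/(2r+2))$. Applying this to each maximal run of nonzero entries of $v$ gives
\begin{equation*}
2\sin\left(\frac{\pi}{2(1+\theta)b+2}\right)\|v\|\le\|\nabla v\|\le\|\nabla u\|.
\end{equation*}
Moreover, $\|u-v\|^2\le b\omega^2+\beta$. The triangle inequality concludes the proof.
\end{proof}

\emph{Parameters.} Throughout, $\theta$ is fixed, and $o(1)$ refers to $m\to\infty$, uniformly in the permitted $(\eta,Q)$ and in admissible $\rho$. Set
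\begin{equation*}
L:=\lceil24/\theta^2\rceil,\qquad\ell:=\lfloor\sqrt m\rfloor,\qquad n:=\ell\lceil Lm/\ell\rceil,\qquad\mu:=\frac{\eta^{1/m}}{16L}.
\end{equation*}
Then $Lm\le n\le2Lm$. Since $\eta\le e^{-m}$, we have $\frac m{32}\eta^{1+1/m}\le\lambda\le me^{-m}$. Let $u$ be given by Proposition~\ref{prop:avg}. Property (i) yields
\begin{equation}\label{eq:grad}
m\|\nabla u\|\le(1-4\theta)\frac\pi2+o(1),\qquad\ell\|\nabla u\|=o(1).
\end{equation}
Since $q(\mu)\le\mu$, we also have
\begin{equation*}
\nu^\star(|\vec z|\ge m+1)\le\binom n{m+1}\mu^{m+1}\le(2eL\mu)^{m+1}=(e/8)^{m+1}\eta^{1+1/m}=o(\lambda).
\end{equation*}
Call $\vec w$ \emph{sparse} if $|\vec w|\le m+1$. If $\vec w$ is not sparse, then $|\vec w\oplus\vec 1_j|\ge m+1$ for all $j$. By (ii) and (iii), the sparse strings therefore carry weight $1-o(1)$ of $\|u\|^2$.

\emph{Weight on biased cells.} Let $\set I_j$ be the cell containing $j$, and define its bias
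\begin{equation*}
\sigma_j(\vec w):=\frac1\ell\sum_{i\in\set I_j}(-1)^{w_i}.
\end{equation*}
Let $\set D(\vec w):=\{j:\sigma_j(\vec w)<\theta\}$. Each cell in $\set D(\vec w)$ contains more than $(1-\theta)\ell/2$ ones. For sparse $\vec w$ and $m\ge4$, this gives
\begin{equation*}
|\set D(\vec w)|\le b:=\frac{2(m+1)}{1-\theta}\le3m.
\end{equation*}
Let $\beta$ be the sum of $u_j(\vec w)^2$ over sparse $\vec w$ and $j\notin\set D(\vec w)$. We apply Lemma~\ref{lem:eig} to each sparse $\vec w$ and combine the results by Minkowski's inequality. Using \eqref{eq:grad}, property (ii), and $8b/n\le24/L\le\theta^2$, we obtain
\begin{equation*}
1-o(1)\le\frac{(1-4\theta)(1+\theta)}{1-\theta}+\sqrt{\theta^2+(1+1/\theta)\beta}.
\end{equation*}
The fraction is at most $1-2\theta$. Hence $(1+1/\theta)\beta\ge3\theta^2-o(1)$, so $\beta\ge\theta^3$ for large $m$. It follows that
\begin{equation}\label{eq:bias}
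\sum_{\vec w,j}u_j(\vec w)^2\sigma_j(\vec w)^2\ge\theta^2\beta\ge\theta^5.
\end{equation}

\emph{Choice of the score.} Let $t:=\theta^5/2$. For $j<n$, define
\begin{equation*}
\phi_j(\vec w):=\frac{(-1)^{w_j}}{\ell}\sum_{i\in\set I_j\setminus\{j,j+1\}}(-1)^{w_i},\qquad g_j(\vec w):=\log\big(1+t\phi_j(\vec w)\big).
\end{equation*}
Flipping bits $j$ and $j+1$ reverses the sign of $\phi_j$, so \eqref{eq:score} holds. We have $|\phi_j|\le1$ and $\phi_j=(-1)^{w_j}\sigma_j+O(1/\ell)$. With $\phi_n:=0$, the mean of $\phi_i$ over $\set I_j$ is thus $\sigma_j^2+O(1/\ell)$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$,
\begin{equation*}
\bar g_j(\vec w)\ln2\ge t\,\sigma_j(\vec w)^2-t^2-O(1/\ell).
\end{equation*}
Properties (ii) and (iv), together with \eqref{eq:grad} and \eqref{eq:bias}, now give
\begin{equation*}
\frac{\Gamma(\rho)}{\lambda}\ge\frac{t\theta^5-t^2}{\ln2}-o(1)=\frac{\theta^{10}}{4\ln2}-o(1).
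\end{equation*}
Finally, $h(Q)=o(1)$ because $Q\le1/m^2$. For large $m$, Proposition~\ref{prop:red} yields
\begin{equation*}
K(\eta,Q)\ge\frac\lambda n\cdot\frac{\theta^{10}}4\ge\frac{\theta^{10}}{128L}\,\eta^{1+1/m}.
\end{equation*}

\subsection{Proof of Proposition~\ref{prop:seq}}
\label{app:seq}
\emph{Windows.} Eve splits the train into two copies of intensity $\mu/2$. A \emph{window} with origin $t$ consists of the $d:=k-1$ pulses $t+1,\ldots,t+k-1$. She uses the origins $t\equiv0\pmod k$ on the first copy, and $t\equiv k/2\pmod k$ on the second. At the ends of the train she adds pulses of her own, and she later discards all output bins outside $\{1,\ldots,N\}$. This does not affect slots $1,\ldots,N-1$. Given $\vec a$, the windows are in a product state, and she treats them independently.

\emph{Measurement.} Let $p:=q(\mu/2)$, so that $2p=1-e^{-\mu}$. In the orthonormal basis formed by its normalized even and odd photon-number components, a pulse is $\sqrt{1-p}\ket0+(-1)^{a_i}\sqrt p\ket1$. Using local indices $1,\ldots,d$, the state of a window is
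\begin{equation*}
\sum_{\vec z\in\{0,1\}^d}\sqrt{\nu(\vec z)}\,(-1)^{\vec a\cdot\vec z}\ket{\vec z},\qquad\nu(\vec z)=p^{|\vec z|}(1-p)^{d-|\vec z|}\ge2^{-d}(2p)^{|\vec z|}.
\end{equation*}
Let $\set B:=\{\vec z:|\vec z|\le m\}$, so that $|\set B|\ge2^{d-1}$. Let $\gamma:=k\eta\mu/2$. Let $P_1\le\gamma$ and $P_2\le\gamma^2/2$ be the probabilities that a Poisson$(\gamma)$ variable equals one and is at least two, respectively. Eve uses the Kraus operators
\begin{equation*}
A_1:=\sum_{\vec z\in\set B}\sqrt{\frac{P_1}{|\set B|\,\nu(\vec z)}}\proj{\vec z},\qquad A_2:=\sum_{\vec z}\sqrt{\frac{P_2}{2^d\nu(\vec z)}}\proj{\vec z},\qquad A_0:=\sqrt{I-A_1^2-A_2^2}.
\end{equation*}
To see that $A_0$ is well defined, note that $k\le2m$ and \eqref{eq:feasible} give $\gamma\le(2p)^m/3$. Therefore $\|A_1\|^2\le2\gamma/(2p)^m\le2/3$. Since $d\le2m$, we also have $\|A_2\|^2\le\gamma^2/(2(2p)^d)\le1/18$.

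Outcomes $1$ and $2$ have probabilities $P_1$ and $P_2$ for every $\vec a$. After either outcome, Eve applies a Hadamard transform to each qubit and measures.
\begin{itemize}[leftmargin=*]
\item After outcome $1$, the state is $|\set B|^{-1/2}\sum_{\vec z\in\set B}(-1)^{\vec a\cdot\vec z}\ket{\vec z}$, as in \cite{vandam}. She obtains $\vec a\oplus\vec\xi$, where the law of $\vec\xi$ is permutation invariant and does not depend on $\vec a$. By Hoeffding's inequality,
\begin{equation*}
\P(\vec\xi\ne\vec0)=1-2^{-d}|\set B|\le\exp(-2k^{1/3}).
\end{equation*}
\item After outcome $2$, she obtains $\vec a$ exactly. She draws $r$ from the Poisson$(\gamma)$ law conditioned on $r\ge2$, and generates $r$ estimates $\vec a\oplus\vec\xi$ using independent copies of $\vec\xi$.
\end{itemize}
After outcome $0$ she has no estimate. Overall, she holds a Poisson$(\gamma)$ number of estimates. Their errors are independent copies of $\vec\xi$, and neither their number nor their errors depend on $\vec a$.

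\emph{Resending.} For each estimate, Eve sends one photon with amplitudes
\begin{equation*}
\psi_i=\sqrt{\frac2k}\,\sin\left(\frac{\pi i}{k}\right)(-1)^{a_i\oplus\xi_i\oplus\zeta_i},\qquad1\le i\le k-1,
\end{equation*}
and zero amplitude elsewhere. The string $\vec\zeta$ is drawn afresh for each photon, with independent Bernoulli increments $\zeta_i\oplus\zeta_{i+1}$ of adjustable bias. All photons are given mutually orthogonal internal states, so they are detected independently.

Such a photon can reach the local slots $i=0,\ldots,k-1$. If $\vec\xi=\vec\zeta=\vec0$, then \eqref{eq:povm} shows that the right and wrong detectors in slot $i$ are hit with respective probabilities
\begin{equation}\label{eq:profile}
\frac2k\sin^2\frac{\pi(i+\frac12)}{k}\,\cos^2\frac{\pi}{2k}\qquad\text{and}\qquad\frac2k\cos^2\frac{\pi(i+\frac12)}{k}\,\sin^2\frac{\pi}{2k}.
\end{equation}
For $1\le i\le k-2$, the sign errors exchange these two values with some probability $f$. By permutation invariance, $f$ does not depend on $i$. For $i\in\{0,k-1\}$ the two values are equal, so the same description holds. By adjusting the bias of the increments, Eve can give $f$ any value between $\exp(-2k^{1/3})$ and $1/2$.

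\emph{Statistics.} Each window emits a Poisson number of photons with independent and identically distributed destinations. Hence, given $\vec a$, the numbers of photons at the different pairs $(j,s)$ are independent Poisson variables.

Each slot is reached from exactly one window of each copy, and the two local indices differ by $k/2$. The index-dependent factors in \eqref{eq:profile} therefore add up to one. Since $2\gamma/k=\eta\mu$, the mean counts at the right and wrong detectors of every slot are $\eta\mu(1-Q')$ and $\eta\mu Q'$, where
\begin{equation*}
Q'=(1-f)\sin^2\frac{\pi}{2k}+f\cos^2\frac{\pi}{2k}.
\end{equation*}
By \eqref{eq:Qk}, Eve can choose $f$ so that $Q'=Q$. The data then have exactly the law \eqref{eq:honest}.

Finally, let $E$ be Eve's classical description of the state she sent. Given $E$, Bob's outcome is independent of $\vec a$. Thus $I(\vec a;y|E)=0$, and \eqref{eq:cmi} gives $K(\eta,Q,\mu)=0$.

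\end{document}
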